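\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{example}[formula]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_\ell}
\renewcommand{\k}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bp}{\mathbf p}
\newcommand{\BM}{\mathrm{BM}}
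\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Face rings and singular toric varieties]
{Face rings, Koszul complexes, and the integral cohomology of singular toric
varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchstaber and Panov computed the cohomology of the complement of a
coordinate subspace arrangement from the Koszul complex of a face ring. We
find the exact range of dimensions in which the additive form of this formula
extends to all toric varieties. Locally at a prime $\ell$ it holds in
dimension at most $2\ell$, and it fails for a projective toric variety of
dimension $2\ell+1$. This disproves a conjecture of Franz. The formula also
holds in every dimension if the singular locus has dimension at most
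$2\ell-3$, and for odd $\ell$ it gives the cup product when these bounds are
lowered by two. We further show that the cycle map from Chow groups to
Borel--Moore homology is injective at $\ell$ for all toric varieties of
dimension $n$ exactly when $n\le2\ell+1$. This answers a question of Totaro in
the negative.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far a theorem on coordinate subspace arrangements
extends to singular spaces. Let $K$ be a simplicial complex on $m$ vertices,
$\k(K)$ its face ring, and $U(K)\subset\C^m$ the complement of the associated
arrangement. The main theorem of Buchstaber and Panov~\cite{BP} is the algebra
isomorphism
\begin{equation}\label{bp}
 H^*\bigl(U(K);\k\bigr)\cong\Tor_{\k[v_1,\ldots,v_m]}\bigl(\k(K),\k\bigr).
\end{equation}
The space $U(K)$ is a smooth toric variety, and every toric variety $X_\Sigma$
is a quotient of such a space. The right hand side of~\eqref{bp} has a
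counterpart $\cH(\Sigma;\k)$ for every fan $\Sigma$
(Definition~\ref{koszul}). It is the second term of the spectral sequence of
the projection of $X_\Sigma$ to the orbit space of the compact torus. We ask
when it equals $H^*(X_\Sigma;\k)$.

Formula~\eqref{bp} was proved over $\Z$ in~\cite{Fr1} and~\cite{BBP}. Franz
extended it to all smooth toric varieties, additively for all
coefficients~\cite{Fr2} and multiplicatively when $2$ is invertible; he also
found the correction to the product needed at the prime~$2$~\cite{Fr4}. For
singular varieties the spectral sequences degenerate in characteristic
zero~\cite{Da}, \cite{To2}. Weber~\cite{We} obtained integral results in
dimension $n$ from the Frobenius endomorphisms, after inverting the primes up
to $\lceil(n+1)/2\rceil$. Totaro~\cite[\S8]{To2} asked whether the Chow groups
of a toric variety inject into its integral Borel--Moore homology. Franz
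proved this in the smooth case. He conjectured that for every toric variety
the orbit spectral sequence degenerates over $\Z$ with no extension
problems~\cite{Fr2}; see also~\cite[\S5]{BFMH} and~\cite[\S4]{So}.
Hower~\cite{Ho} disproved the analogous conjecture for real points. Solomadin
and Touz\'e~\cite{ST} showed that the chains of a torus do not split naturally
over $\Z$. Neither result decides the conjecture for complex toric varieties.

Let $\ell$ be a prime, let $(\ell-1)!$ be invertible in $\k$, and let $s$ be
the dimension of the singular locus of $X_\Sigma$. We prove in
Theorem~\ref{main} that $H^*(X_\Sigma;\k)\cong\cH(\Sigma;\k)$ as modules if
$s\le2\ell-3$ or $n\le2\ell$, together with the corresponding formula for
Borel--Moore homology. If $\ell$ is odd and either $s\le2\ell-5$ or
$n\le2\ell-2$, the isomorphism is multiplicative. For example, if $s\le1$ or
$n\le4$, the formula gives the groups over $\Z$ and the ring over $\Z[1/2]$.

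The bound $n\le2\ell$ is optimal for every prime. Theorem~\ref{ex1} gives a
projective toric variety of dimension $2\ell+1$ for which the formula fails, so
Franz's conjecture is false from dimension~$5$ on. For Totaro's question the
threshold is one higher. The cycle map is injective at $\ell$ for
$n\le2\ell+1$ (Theorem~\ref{deg}), but not in general for $n=2\ell+2$
(Theorem~\ref{ex2}). The formula fails even for the quotient of some $U(K)$ by
a finite subgroup of the torus (Example~\ref{finite}).

Three borderline cases are not decided here. They are the additive formula for
$s=2\ell-2$ and $n>2\ell$, the product for odd $\ell$ and
$n\in\{2\ell-1,2\ell\}$, and the cycle map of \emph{complete} varieties of
dimension $2\ell+2$.

Several ideas come from other work. Splitting a complex in degree one and
extending the splitting multiplicatively is the method of Deligne and
Illusie~\cite{DI}; see~\cite{ST}, \cite{GZ} for related splittings of diagrams
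of tori. The use of the $(\ell-1)$st power of an extension class in
Theorem~\ref{ex1} was suggested by Petrov's work on the de Rham
complex~\cite{Pe}. Example~\ref{product} follows a device of
Totaro~\cite{To1}.

\section{Homotopical realization of a toric variety}

Let $N$ be a lattice of rank $n$ with dual $M$, and let $\Sigma$ be a finite
rational fan in $N\otimes\R$, ordered by inclusion. Put
$\Sigma^\circ=\Sigma\setminus\{0\}$. Let $N_\sigma$ be the set of lattice
points in the linear span of $\sigma$, and put
$$
 \cN(\sigma)=N/N_\sigma,\qquad \cM(\sigma)=\sigma^\perp\cap M.
$$

A \emph{diagram} on a poset is a covariant functor $\cF$ to modules. Its
$i$-cochains assign an element of $\cF(\sigma_i)$ to every chain
$\sigma_0<\dots<\sigma_i$. For a contravariant functor the values lie in
$\cF(\sigma_0)$. A diagram on the cells of a regular cell complex is a sheaf
that is constant on open cells, so its cohomology is unchanged by subdivision.
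Evaluation on barycentrically subdivided cells is a natural quasi-isomorphism
from these cochains to the cellular ones.

\begin{definition}\label{koszul}
The \emph{derived face ring} $\k\langle\Sigma\rangle$ is the cochain algebra of
$\Sigma$ with coefficients in the polynomial rings $\k\otimes S(N_\sigma^*)$.
Put
$$
 \cH(\Sigma;\k)=H\bigl[\k\langle\Sigma\rangle\otimes\Lambda M,d\bigr],
$$
where $d$ sends an element of $M$ to its restrictions to the cones.
\end{definition}

The inclusion $\Lambda\cM(\sigma)\to S(N_\sigma^*)\otimes\Lambda M$ is a
natural quasi-isomorphism. Hence, as an algebra,
$$
 \cH(\Sigma;\k)=\bigoplus_{p,q}H^p(\Sigma;\k\otimes\Lambda^q\cM).
$$

\begin{example}
Let $\Sigma$ be regular, with underlying simplicial complex $K$. Each monomial
of $\k(K)$ spans a summand of $\k\otimes S(N_\sigma^*)$ supported on the cones
containing its support, and this poset has a least element. So
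$\k(K)\to\k\langle\Sigma\rangle$ is a quasi-isomorphism, and
$\cH(\Sigma;\k)=\Tor_{\k\otimes S(M)}(\k(K),\k)$. For $X_\Sigma=U(K)$ this is
the right hand side of~\eqref{bp}.
\end{example}

For a diagram $\cF$ on $\Sigma$ put
$C_p(\Sigma;\cF)=\bigoplus_{\dim\sigma=n-p}\cF(\sigma)$, with the differential
given by incidence numbers. Denote its homology by $H_p(\Sigma;\cF)$. Omitting
the term $\cF(0)$ leaves the cellular cochain complex of $\Sigma^\circ$. So
there is a natural chain map
\begin{equation}\label{dual}
 C^i(\Sigma^\circ;\cF)\longrightarrow C_{n-1-i}(\Sigma;\cF),
\end{equation}
which is an isomorphism on homology for $i\ge1$. If $\Sigma$ is complete,
$C(\Sigma;\cF)$ is the cellular chain complex of the ball dual to $\Sigma$ and
computes the derived colimit of~$\cF$.

For a diagram of lattices $\cV$, let $A(\cV)=\Z[B\cV]$ be the group ring of
the simplicial classifying space. We identify simplicial modules with their
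normalized complexes. The ring $A(\cV)$ maps naturally and
quasi-isomorphically to the singular chains of the tori $\cV\otimes\R/\Z$, and
either model may be used. The double complex $C(\Sigma;\k\otimes A(\cV))$ has
a spectral sequence with
\begin{equation}\label{ss}
 E^2_{p,q}=H_p(\Sigma;\k\otimes\Lambda^q\cV).
\end{equation}

\begin{lemma}\label{model}
1) The algebra $H^*(X_\Sigma;\k)$ is the cohomology of
$C^*(\Sigma;\Hom(A(\cN),\k))$.

2) The complex $C(\Sigma;\k\otimes A(\cN))$ computes
$H^{\BM}_*(X_\Sigma;\k)$, and~\eqref{ss} is the spectral sequence of the
filtration by orbit dimension.
\end{lemma}
\begin{proof}
The projections of the affine charts to the tori $\cN(\sigma)\otimes\C^*$ are
homotopy equivalences compatible with inclusions. So $X_\Sigma$ is the homotopy
colimit of these tori, which gives~1).

A complete $X_\Sigma$ is glued from the products
$D_\sigma\times(\cN(\sigma)\otimes\R/\Z)$, where $D_\sigma$ is the cell dual to
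$\sigma$; see~\cite{Fr3}. Cross products with the fundamental chains of the
cells give a filtered map from our complex to the singular chains of
$X_\Sigma$. It is an isomorphism on $E^1$. In general, embed $\Sigma$ in a
complete fan~\cite{Su} and divide both complexes by the parts belonging to the
new cones.
\end{proof}

For $\cV=\cN$ we have $E^2_{p,q}=0$ if $q>p$. By the presentation of Chow
groups in~\cite{FS}, $E^2_{p,p}=\CH_p(X_\Sigma)\otimes\k$. The edge map from
this group to $H^{\BM}_{2p}(X_\Sigma;\k)$ is the cycle map.

The cup and Pontryagin products make
$\cA=C^*(\Sigma^\circ;\k\otimes A(\cV))$ a differential algebra. Suppose that
an $i$-cocycle with values in $q$-cycles is a coboundary in $\cA$.
Applying~\eqref{dual}, we see that its class in $E^2_{n-1-i,q}$ vanishes in
$E^\infty$. This is how we shall detect differentials.

A bar denotes reduction modulo a fixed prime $\ell$, and $\beta$ is the
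Bockstein map of $0\to\bar\cV\to\cV/\ell^2\to\bar\cV\to0$.

\begin{lemma}\label{power}
Let $a\in H^0(\Sigma^\circ;\bar\cV)$ and $b=\beta a$. Then the class
$b^\ell\in H^\ell(\Sigma^\circ;\Lambda^\ell\bar\cV)$ vanishes in the term
$E^\infty$ of~\eqref{ss} for $\k=\F$.
\end{lemma}
\begin{proof}
We use singular chains. The points $a(\sigma)/\ell$ of the tori
$\cV(\sigma)\otimes\R/\Z$ form a cocycle $g\in\cA$ with $g^\ell=1$. Therefore
$(g-1)^\ell=0$. Lift each $a(\sigma)$ to $\tilde a(\sigma)\in\cV(\sigma)$, and
let $u(\sigma)$ be the path $t\tilde a(\sigma)/\ell$, $0\le t\le1$. The total
differential of $u$ is $g-1\pm\delta u$. Here $\delta u$ is a $1$-cocycle whose
values are $1$-cycles, and it represents $b$. Hence $(\delta u)^\ell$
represents $\pm b^\ell$ and is cohomologous in $\cA$ to $\pm(g-1)^\ell=0$.
\end{proof}

\section{Cohomology ring of $X_\Sigma$}

Let $R$ be a subring of $\Q$ containing $1/(\ell-1)!$. In this section diagrams
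consist of $R$-modules, and $\cN$ stands for $\cN\otimes R$. Call a cone
\emph{singular} if the primitive vectors on its rays are not a basis of
$N_\sigma\otimes R$. Let $s$ be the largest codimension of a singular cone,
with $s=-1$ if there is none. Thus $s$ is at most the dimension of the singular
locus, and $s\le n-2$ for $n\ge1$.

Let $P_\tau$ be the projective diagram equal to $R$ on the cones containing
$\tau$ and to zero elsewhere. If a diagram $\cB$ vanishes outside a subfan,
then $\Ext^*(\cN,\cB)$ can be computed on that subfan.

\begin{lemma}\label{ext}
If $\cB$ vanishes on all cones of codimension less than $c$, then
$\Ext^i(\cN,\cB)=0$ for $i>\max(1,\,s-c+2)$.
\end{lemma}
\begin{proof}
Restrict to the cones of codimension at least $c$. A chain of singular cones
then has at most $h=\max(0,s-c+1)$ members. There is an exact sequence
$$
 0\to\cF\to\bigoplus_{\dim\rho=1}P_\rho\ \oplus
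 \bigoplus_{\tau\text{ singular}}P_\tau\otimes N_\tau
 \to P_0\otimes N\to\cN\to0,
$$
where $\cF$ has free values and is supported on singular cones. The kernel of
$\bigoplus_\tau P_\tau\otimes\cF(\tau)\to\cF$ vanishes at the minimal singular
cones. Iterating, we find that $\cF$ has projective dimension at most $h-1$,
and is zero if $h=0$. So $\cN$ has projective dimension at most $h+1$.
\end{proof}

The next lemma gains one more dimension. It concerns particular classes, in
groups that need not vanish.

\begin{lemma}\label{top}
Let $R\ne\Q$ and $i\ge2$. Let $\Phi$ be a functor on free $R$-modules of finite
rank which vanishes in rank less than $n-i$. Suppose that every fan in a
lattice of rank $n$ is assigned a class $o\in\Ext^i(\cN,\Phi\cN)$, naturally
with respect to subfans and to overlattices of finite index. Then $o=0$.
\end{lemma}
\begin{proof}
It suffices to work locally at a prime $p$ that is not invertible in $R$.
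Suppose that $\cB$ is concentrated at one cone $\sigma$. Then
$\Ext^*(\cN,\cB)$ is computed by applying $\Hom(-,\cB(\sigma))$ to the complex
$$
 \cN(0)\to\bigoplus_{\rho\le\sigma,\ \dim\rho=1}\cN(\rho)\to\dots\to\cN(\sigma),
$$
whose last term has degree zero. Indeed, this construction is exact in the
diagram, and it takes $P_\tau$ to an acyclic complex for $\tau\ne\sigma$ and to
$R$ for $\tau=\sigma$. So $\Ext^j(\cN,\cB)=0$ for $j>\dim\sigma$. The same holds
for $j=\dim\sigma>0$ if the first arrow is injective modulo $p$. That is the
case unless all rays of $\sigma$ reduce to the same line in $N/p$.

For a line $x\subset N/p$ let $\Sigma_x$ be the subfan of cones all of whose
rays reduce to $x$. Consider those $x$ for which $\Sigma_x\ne\{0\}$. Put
$N_x=N+\Z v/p$, where $v$ is the primitive vector on any ray of $\Sigma_x$.
The resulting map $\cN\to\cN_x$ is an isomorphism on every nonzero cone of
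$\Sigma_x$. Extend $\cN_x$ by zero and consider
$$
 \Phi\cN\longrightarrow\bigoplus_x\Phi\cN_x .
$$
The cokernel is concentrated at the zero cone. The kernel is supported on the
zero cone and on cones of dimension at most $i$ lying in no $\Sigma_x$. By the
first paragraph, this map is injective on $\Ext^i(\cN,-)$. So it suffices to
prove $o=0$ for each fan $\Sigma_x$ in the lattice $N_x$.

The multiplicity of a two-dimensional cone is the index in $N_\sigma$ of the
span of its primitive vectors. Passing to $N_x$ divides both vectors by $p$ and
enlarges $N_\sigma$ by index $p$. So it divides the multiplicity by $p$. We
conclude by induction on the largest multiplicity. If there are no
two-dimensional cones, then $\Ext^i$ vanishes.
\end{proof}

\begin{theorem}\label{main}
Let $\k$ be a commutative $R$-algebra.

1) If $s\le2\ell-3$ or $n\le2\ell$, there are isomorphisms of graded
$\k$-modules
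$$
 H^*(X_\Sigma;\k)\cong\cH(\Sigma;\k),\qquad
 H_j^{\BM}(X_\Sigma;\k)\cong\bigoplus_{p+q=j}H_p(\Sigma;\k\otimes\Lambda^q\cN).
$$

2) If $\ell$ is odd and either $s\le2\ell-5$ or $n\le2\ell-2$, the first of
these can be chosen to be an isomorphism of algebras.
\end{theorem}
\begin{proof}
Under the hypotheses on $n$ we may take $R=\Z[1/(\ell-1)!]$.

Let $A$ be the simplicial group ring over $R$ of the classifying spaces of the
lattices $N/N_\sigma$, and let $I$ be its augmentation ideal. Put $B=I/I^2$, a
simplicial model of $\cN[1]$. Then $I^q/I^{q+1}=S^qB$. The symmetric algebra
$SB$ is the bar construction of the polynomial algebra $S\cN$. Hence $S^qB$ has
homology $\Lambda^q\cN$, in degree $q$ only. Also $H_*(A)=\Lambda\cN$. A product
of $q$ classes of degree one comes from $I^q$ and maps to the same product in
$H_q(S^qB)$. By induction on $k$ it follows that
\begin{equation}\label{ik}
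 H_q(I^k)=\Lambda^q\cN\quad(q\ge k),\qquad H_q(I^k)=0\quad(q<k).
\end{equation}

1) Choose a finite projective resolution of $\cN$, shift it by one, and let
$Q\to B$ be the corresponding simplicial diagram. Homotopy classes of maps from
$Q$ are the morphisms from $\cN[1]$ in the derived category. The truncated
logarithm
$$
 x\longmapsto\sum_{j=1}^{\ell-1}(-1)^{j-1}\frac{([x]-1)^j}{j}
$$
is a natural homomorphism $B\to I/I^\ell$. The obstruction to lifting the
composite $Q\to I/I^\ell$ to a map $f\colon Q\to I$ is a morphism
$\cN\to I^\ell$ in the derived category. By~\eqref{ik}, the group of such
morphisms is filtered by subquotients of
$$
 \Ext^q(\cN,\Lambda^q\cN),\qquad q\ge\ell .
$$
By Lemma~\ref{ext} with $c=q$, this group vanishes if $s\le2q-3$. That settles
the cases $s\le2\ell-3$ and $n<2\ell$. For $n=2\ell$ only $q=\ell$ remains. The
obstruction is then a natural class in $\Ext^\ell(\cN,\Lambda^\ell\cN)$, which
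vanishes by Lemma~\ref{top}.

Extend $f$ to a map of simplicial algebras $F\colon SQ\to A$. Both homology
algebras are $\Lambda\cN$, and $F$ is the identity in degree one. So we have
quasi-isomorphisms of diagrams of complexes of free modules
\begin{equation}\label{zigzag}
 A\xleftarrow{\ F\ }SQ\longrightarrow SB\longleftarrow
 \bigoplus_q\Lambda^q\cN[q],
\end{equation}
where the last map is antisymmetrization. Now 1) follows from
Lemma~\ref{model}.

2) The last two maps in~\eqref{zigzag} respect the coproducts of the
normalized complexes. It therefore suffices to show that the algebra maps
$\Delta F$ and $(F\otimes F)\Delta$ from $SQ$ to $A\otimes A$ are homotopic. The
functor $S$ preserves simplicial homotopies, so it is enough to compare them on
$Q$. There they differ by $e=\bar\Delta f$, where
$\bar\Delta\colon I\to I\otimes I$ is the reduced diagonal. With respect to the
splitting~\eqref{zigzag}, the map $e$ has components
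$$
 e_{a,b}\in\Ext^{a+b-1}(\cN,\Lambda^a\cN\otimes\Lambda^b\cN),\qquad a,b\ge1.
$$
We show that they all vanish.

Since $\log(x\otimes x)=\log x\otimes1+1\otimes\log x$, the map $e$ takes values
in the $\ell$th power of the augmentation ideal of $A\otimes A$. By~\eqref{ik}
for $\cN\oplus\cN$, this ideal has no homology below degree $\ell$. Hence
$e_{a,b}=0$ for $a+b<\ell$.

Next we claim that $e_{q-1,1}=0$ for $q\ge\ell$, and that $e_{a,b}=0$ for
$b\ge\ell$. If $s\le2\ell-5$, this is Lemma~\ref{ext} with $c=\ell-1$. The
remaining case is $n=2\ell-2$. There the same lemma covers all these components
except $e_{\ell-1,1}$. With $c=\ell$ it also gives
$\Ext^{q-1}(\cN,\Lambda^q\cN')=0$ for $q\ge\ell$, where $\cN'$ is the diagram of
any overlattice of finite index. So the lift $f$ is unique and natural up to
homotopy. The same is then true of $F$, and $e_{\ell-1,1}$ is a natural class.
It vanishes by Lemma~\ref{top} with $i=\ell-1$.

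Finally, suppose that all components with $a+b<q$ vanish. The diagonal has no
components from $\Lambda^k\cN[k]$ to lower degrees, and its components within
one degree form the usual coproduct of $\Lambda\cN$. So coassociativity gives
$$
 (\Delta_{a,1}\otimes1)\,e_{a+1,b}=(1\otimes\Delta_{1,b})\,e_{a,b+1},
 \qquad a+b+1=q.
$$
The map $\Delta_{1,b}\colon\Lambda^{b+1}\to\Lambda^1\otimes\Lambda^b$ is split
injective for $b+1<\ell$, since its composite with the product is $b+1$.
Starting from $e_{q-1,1}=0$, we get $e_{q-b,b}=0$ for all $b<\ell$. Together
with the claim, this completes the induction on~$q$.
\end{proof}

\begin{example}
For smooth varieties, the cases $\ell=2$ of 1) and $\ell=3$ of 2) are the
results of~\cite{Fr2} and~\cite{Fr4} quoted in the introduction. For $U(K)$ the
proof also gives the product over $\Z$. Here $\cN=\bigoplus\cN_i$, where
$\cN_i$ equals $\Z$ on a subfan and zero elsewhere. Take $f=\sum f_i$, where
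$f_i$ is a quasi-isomorphism to the augmentation ideal for $\cN_i$. Then
$\bar\Delta f_i$ lies in $\Ext^1(\cN_i,\cN_i\otimes\cN_i)=0$, and we
recover~\eqref{bp}.
\end{example}

\begin{theorem}\label{deg}
If $n\le2\ell+1$, the orbit spectral sequence of $X_\Sigma$ over $\Z_{(\ell)}$
degenerates at $E^2$. In particular, the cycle map is injective after
localization at~$\ell$.
\end{theorem}
\begin{proof}
As in~\cite{To2} and~\cite{We}, multiplication by $m$ on $N$ acts on
$E^r_{p,q}$ as $m^q$. Taking for $m$ a primitive root modulo $\ell$ shows that
$d^r=0$ for $2\le r<\ell$. The row $q=0$ splits off. The target of $d^r$
vanishes unless $p-r\ge q+r-1$. So a nonzero differential starts at a position
with $q\ge1$ and $p\ge q+2\ell-1$. The only such positions are $(n-1,1)$,
$(n,1)$ and $(n,2)$.

A cycle at $(n-1,1)$ is a family of vectors $a_\rho\in\cN(\rho)$ that agree on
the two-dimensional cones. After clearing denominators, the $1$-simplices
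$[a_\rho]$ form a cycle of the total complex. So the class survives.

If $E^2_{n,q}\ne0$ with $q\le2$, a nonzero $q$-vector is annihilated by exterior
multiplication by every ray. The rays then span a space of dimension at most
two. So $X_\Sigma$ is the product of a torus and a toric variety of dimension
at most two. The spectral sequence of the latter has no position with
$p\ge2\ell$, and the K\"unneth formula finishes the proof.
\end{proof}

\section{Polytopal realization of labelled complexes}

Our counterexamples are first constructed as diagrams of lattices on simplicial
complexes. This section turns such diagrams into fans while raising the rank by
only one. Let $V=\Z^r$.

\begin{definition}
A \emph{labelled complex} is a finite simplicial complex $Y$ with the following
data:

1) saturated sublattices $W_\sigma\subset V$ of rank at least $\dim\sigma$,
increasing with the simplex $\sigma$;

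2) a principal covering $\tilde Y\to Y$ with abelian group $G$, and
homomorphisms $\tau_1,\dots,\tau_g\colon G\to V$;

3) for each $i$ and each simplex $\sigma$ of $\tilde Y$, a coset $p_i(\sigma)$
of $W_\sigma\otimes\Q$ in $V\otimes\Q$ that meets $\frac1\ell V$, increases with
$\sigma$, and satisfies $p_i(\gamma\sigma)=p_i(\sigma)+\tau_i(\gamma)$ for
$\gamma\in G$.

We put $\cV(\sigma)=V/W_\sigma$. On a subdivision of $Y$, a cell receives the
labels of its carrier, that is, of the smallest simplex containing it.
\end{definition}

\begin{proposition}\label{real}
Suppose that a labelled complex $Y$ embeds piecewise linearly in $\R^r$. Then
there are a projective fan $\Sigma$ in $N=\Z e_0\oplus V$ and a subfan
$\Sigma_Y$ with the following properties.

1) The poset $\Sigma_Y^\circ$ is the poset of cells of a subdivision of $Y$.
The projection $N\to V$ induces a map of diagrams $\cN/\ell^2\to\cV/\ell^2$
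on it.

2) Suppose that all cosets $p_i(\sigma)$ meet $V$. Then there are an integer
$m$ prime to $\ell$ and $N$-valued functions $u_i$ on the vertices of the
subdivided $\tilde Y$, such that $u_i(\gamma w)=u_i(w)+m\tau_i(\gamma)$ and
$u_i$ is constant modulo $N_F$ on every cell $F$.

3) Suppose that $g=1$. Let $Z$ be the subcomplex of simplices whose cosets miss
$V$, and let $Z_+$ be a union of its components. Then the section of $\bar\cV$
equal to $\ell p_1$ on $Z_+$ and to zero elsewhere is the image of a section of
$\bar\cN$ defined on all of $\Sigma^\circ$.
\end{proposition}
\begin{proof}
\emph{Step 1: a simplicial polytope.} Embed $Y$ in the boundary of a simplex
around the origin of $N\otimes\R$. Choose an essential arrangement of linear
hyperplanes such that the cones over the simplices of $Y$ are unions of its
faces. The fan of the arrangement is the face fan of a polytope. The second
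barycentric subdivision $K$ of its boundary is realized by a simplicial
polytope with the origin in its interior. Number the vertices $x_k$ of this
polytope so that barycentres of cells of smaller dimension come first.

The complex $K$ contains a subdivision $Y'$ of $Y$ as a full subcomplex. The
closed simplices meeting $Y'$ form a regular neighbourhood $Y''$, and the
covering extends over~$Y''$.

Call a tuple $J=(J_0,\dots,J_g)$ of nonempty sets of vertices
\emph{admissible} if their union is a simplex and $\max J_i\le\min J_{i+1}$ for
all $i$. A probability distribution on an ordered set splits uniquely into
$g+1$ consecutive parts of equal mass. Therefore the products of simplices
$\frac1{g+1}\sum_i\conv J_i$ form a subdivision of $K$. Its vertices are the
admissible tuples $w=(k_0\le\dots\le k_g)$.

\emph{Step 2: generic points.} Put $\tau_0=-\sum_{i\ge1}\tau_i$ and
$p_0=-\sum_{i\ge1}p_i$. For $0\le i\le g$ we choose points $q_i(k)$ for the
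vertices $k$ of $\tilde Y''$, with $q_i(\gamma k)=q_i(k)+\tau_i(\gamma)$. If
$k\in\tilde Y'$ has carrier $\sigma$, we take
$q_i(k)\in p_i(\sigma)\cap\frac1\ell V$, and we take it in $V$ when possible.
For other vertices we take $q_i(k)\in V$. We require that for every admissible
$J$ in $\tilde Y'$ the vectors
\begin{equation}\label{edges}
 q_i(k)-q_i(\min J_i),\qquad k\in J_i,\quad k\ne\min J_i,
\end{equation}
be linearly independent.

This can be arranged by induction on $k$. The vertices $k$ occurring
in~\eqref{edges} are distinct, and the first vertex of $\bigcup J_i$ does not
occur. If $k$ occurs and is the barycentre of a cell of dimension $d$, then at
most $d-1$ of the vectors belong to earlier vertices. So $q_i(k)$ must avoid
finitely many affine subspaces of dimension less than $d$. It ranges over a
Zariski dense subset of an affine space of dimension at least~$d$.

\emph{Step 3: a Minkowski sum.} For small $\varepsilon>0$ put
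$$
 \Pi=\sum_{i=0}^g\conv\{(1+\varepsilon k)^ix_k\}.
$$
Given a nonzero linear form, let $J_i$ be the set of $k$ at which it is maximal
on the $i$th summand. The maxima are positive, so $\max J_i\le\min J_{i+1}$. By
compactness, $\bigcup J_i$ is a simplex of $K$ once $\varepsilon$ is small. The
corresponding face of $\Pi$ is the product of the simplices on the sets $J_i$,
because its edge vectors are independent for $\varepsilon=0$. Thus
$\partial\Pi$ is combinatorially a subcomplex of the subdivision in Step~1.
Both are $r$-spheres, so they coincide.

\emph{Step 4: the fan.} For parameters $y^i_k\in N\otimes\Q$ and
$\lambda\in\Q$ put
$$
 P(w)=\sum_{i=0}^gy^i_{k_i}+\lambda\sum_{i=0}^gq_i(k_i).
$$
The second sum is omitted unless $w$ lies in $Y''$. In that case it is computed
on any lift of $w$, and it is well defined because $\sum_{i=0}^g\tau_i=0$. By
weak approximation, we may choose the parameters simultaneously close to
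$$
 \begin{array}{ll}
 y^i_k=(1+\varepsilon k)^ix_k,\quad\lambda=0&\text{in the real topology},\\[1mm]
 y^0_k=e_0,\quad y^i_k=0\ \ (i\ge1),\quad\lambda=1&\text{in the $\ell$-adic
 topology}.
 \end{array}
$$
Let $\Pi'$ be the convex hull of the points $P(w)$. It is a rational polytope
close to $\Pi$, so its face fan $\Sigma$ is projective. The vertices of each
face of $\Pi'$ are among those of some face of $\Pi$. On a face of $\Pi$ lying
over $Y''$, the function $P$ is a sum of functions of the separate $k_i$. So
the perturbed vertices still span a product of simplices of the same dimension,
and this is a face of $\Pi'$. Let $\Sigma_Y$ consist of the cones over the
faces lying over $Y'$.

\emph{Step 5: verification.} Let $F\in\Sigma_Y^\circ$ have carrier $\sigma$.
Its span has a basis consisting of one $P(w)$ and the edge vectors at $w$. At
the $\ell$-adic limit of the parameters, these become a vector of
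$e_0+W_\sigma\otimes\Q$ and the vectors~\eqref{edges}. The latter lie in
$W_\sigma\otimes\Q$, and the whole system is independent. The reduction modulo
$\ell^2$ of the lattice in a subspace is locally constant on the $\ell$-adic
Grassmannian. Hence $N_F\subset\Z e_0+W_\sigma+\ell^2N$, which proves~1).

For $i\ge1$ and a vertex $w$ over $\tilde Y''$ put
$u'_i(w)=q_i(k_i)+y^i_{k_i}/\lambda$. Along an edge, $u'_i$ changes either by
zero or by $\lambda^{-1}$ times the change of $P$. So $u_i'$ is constant modulo
$N_F\otimes\Q$ on every face $F$ over $\tilde Y''$. In case~2) its values are
$\ell$-integral, and we multiply them by a common denominator~$m$.

In case~3) the vector $\ell u'_1(w)$ is $\ell$-integral. Its reduction modulo
$\ell$ is $\ell q_1(k_1)$, which is $G$-invariant and vanishes unless
$k_1\in Z$. Let $a(w)\in\bar N$ be this reduction if $k_1\in Z_+$, and put
$a(w)=0$ at all other vertices of $\Pi'$. Consider a face $F$ of $\Pi'$ having
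a vertex with $k_1\in Z_+$. Any face of $\Pi$ with this vertex lies over $Y''$,
so $F$ is one of the faces preserved in Step~4. Since $Z$ is full in $K$, the
simplex of $K$ under $F$ has no vertex in $Z\setminus Z_+$. So $a$ is the
reduction of $\ell u'_1$ at all vertices of $F$, and these values agree in
$\bar\cN(F)$. On all other faces $a$ is zero. Thus $a$ is a section of
$\bar\cN$ on $\Sigma^\circ$. Its values at the vertices over $Y'$ project to
the prescribed ones.
\end{proof}

\section{Homology of $X_\Sigma$ in dimensions $2\ell+1$ and $2\ell+2$}

We write $D^j$ for the $j$th divided power.

\begin{lemma}\label{inj}
Let $0\to\cK\to\cL\to\cF\to0$ be an exact sequence of diagrams of vector
spaces. If $H^{\ell+j-1}(D^j\cK\otimes\Lambda^{q-j}\cL)=0$ for $1\le j\le q$,
then the map $H^\ell(\Lambda^q\cL)\to H^\ell(\Lambda^q\cF)$ is injective.
\end{lemma}
\begin{proof}
Break the exact Koszul complex
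$$
 0\to D^q\cK\to\dots\to\cK\otimes\Lambda^{q-1}\cL\to\Lambda^q\cL
 \to\Lambda^q\cF\to0
$$
into short exact sequences.
\end{proof}

\begin{theorem}\label{ex1}
For every prime $\ell$ there is a projective toric variety $X_\Sigma$ of
dimension $2\ell+1$ such that the cycle map
$\CH_\ell(X_\Sigma)/\ell\to H_{2\ell}(X_\Sigma;\F)$ is not injective and
$$
 \dim H^*(X_\Sigma;\F)<\dim\cH(\Sigma;\F).
$$
\end{theorem}
\begin{proof}
\emph{The labelled complex.} Let $d=2\ell-1$ and $V=\Z^d\times\Z$. We
triangulate the slab $\R^d\times[-\frac1\ell,\frac1\ell]$. The vertices are the
points of the middle layer $\Z^d\times\{0\}$ and of the two outer layers
$\frac1\ell\Z^d\times\{\pm\frac1\ell\}$. For $y\in\frac1\ell\Z^d$ let
$S=\{j:y_j+\frac1\ell\in\Z\}$. For either sign, form the convex hull of the
cubes
$$
 \bigl(\lfloor y\rfloor+[0,1]^S\bigr)\times\{0\}\quad\text{and}\quad
 \bigl(y+[0,\tfrac1\ell]^d\bigr)\times\{\pm\tfrac1\ell\}.
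$$
These polytopes tile the slab: their horizontal sections are products of
intervals, and the case $d=1$ is clear. Triangulate each tile by the chains of
its vertices $(y,t)$ in the coordinatewise order of $(y,|t|)$. A tile is
projectively an order polytope, and this is its canonical
triangulation~\cite{St}. The triangulations agree on common faces.

Let $\tilde Y=\R^{\ell-1}\times[0,1]^\ell\times[-\frac1\ell,\frac1\ell]$. The
group $G=(\ell+1)\Z^{\ell-1}$ acts on it by translations. Put $Y=\tilde Y/G$,
and let $\tau\colon G\to V$ be the inclusion. Let $p(\sigma)$ be the affine hull
of $\sigma$, and let $W_\sigma$ be the lattice parallel to it. This is a
labelled complex with $g=1$, and $Z=Z_+\sqcup Z_-$ consists of the two outer
layers. The manifold $Y$ is a product of $\ell-1$ annuli and a square, so it
embeds in $\R^{2\ell}$.

Let $a$ be the section of $\bar\cV$ from Proposition~\ref{real}~3), and let
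$b=\beta a$. We shall prove that $b^\ell\ne0$ in
$H^\ell(Y;\Lambda^\ell\bar\cV)$.

\emph{An auxiliary diagram.} Introduce a symbol $\bp$, on which $G$ acts by
$\gamma\bp=\bp-\gamma$. Put
$$
 \cL(\sigma)=V\oplus\Z\ell\bp\quad(\sigma\subset Z),\qquad
 \cL(\sigma)=V\oplus\Z\bp\quad(\sigma\not\subset Z).
$$
This diagram descends to $Y$. Sending $\bp$ to any vertex of $\sigma$ defines a
surjection $\cL\to\cV$.

The kernel $\cK(\sigma)$ has a basis indexed by the vertices $\rho$ of $\sigma$.
It consists of $\bp-\rho$ for $\rho$ in the middle layer and $\ell(\bp-\rho)$
for $\rho$ in an outer layer. To check this, take the differences of
consecutive vertices of $\sigma$, multiplying by $\ell$ those that involve an
outer vertex. The differences within a layer become $0/1$ vectors with disjoint
supports. The difference between the layers, if present, has last coordinate
$\pm1$. So these vectors form a basis of $W_\sigma$, and the claim follows.

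Consequently $D^j\bar\cK$, for $j\ge1$, is a direct sum of constant diagrams on
open stars of simplices. Links in a manifold are spheres or balls. So these
summands have cohomology only in degree $2\ell$, and their restrictions to $Z$
have cohomology only in degree $2\ell-1$. Let $\cB_Z$ and $\cB_U$ be the
diagrams equal to $\F$ on $Z$ and on $U=Y\setminus Z$ respectively, and zero
elsewhere. There is an exact sequence
\begin{equation}\label{filt}
 0\to\Lambda^k\bar V\to\Lambda^k\bar\cL\to
 \Lambda^{k-1}\bar V\otimes(\cB_U\oplus\cB_Z)\to0 .
\end{equation}
It follows that $D^j\bar\cK\otimes\Lambda^{\ell-j}\bar\cL$ has no cohomology
below degree $2\ell-1$, and none below degree $2\ell$ if $j=\ell$. By
Lemma~\ref{inj}, the map
$H^\ell(Y;\Lambda^\ell\bar\cL)\to H^\ell(Y;\Lambda^\ell\bar\cV)$ is injective.

\emph{The power of $b$.} The section $a$ lifts to the section of $\bar\cL$
equal to $\ell\bp$ on $Z_+$ and to zero elsewhere. Lift each simplex
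$\sigma\subset Z_+$ to $\tilde Y$, and let $\bp_\sigma$ be the resulting branch
of $\bp$. The Bockstein $b'$ of the lifted section has the following values on
a pair $\sigma<\sigma'$:
$$
 \bp_{\sigma'}-\bp_\sigma\in G\quad\text{if }\sigma'\subset Z_+,\qquad
 -\bp_\sigma\quad\text{if }\sigma\subset Z_+,\ \sigma'\not\subset Z_+,\qquad
 0\quad\text{otherwise}.
$$
On $Z_+$ this is a cocycle representing $\pm\tau$. Since $\Lambda^\ell G=0$, the
cochain $(b')^\ell$ vanishes on a chain $\sigma_0<\dots<\sigma_\ell$ unless
exactly its first $\ell$ members lie in $Z_+$. On such a chain it equals
$\pm\tau^{\ell-1}(\sigma_0<\dots<\sigma_{\ell-1})\wedge\bp$.

Project to $\Lambda^{\ell-1}\bar V\otimes\cB_U$ by~\eqref{filt}. We obtain, up
to sign, the image of $\tau^{\ell-1}$ under the connecting isomorphism
$$
 H^{\ell-1}(Z_+;\Lambda^{\ell-1}\bar V)\cong
 H^\ell(Y,Z;\Lambda^{\ell-1}\bar V).
$$
The space $Z_+$ is homotopy equivalent to the torus $T^{\ell-1}$. The value of
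$\tau^{\ell-1}$ on its fundamental class is $\pm(\ell-1)!\,(\ell+1)^{\ell-1}$
times a basis vector. This is nonzero modulo $\ell$. Hence $b^\ell\ne0$.

\emph{The variety.} Proposition~\ref{real} gives a projective fan $\Sigma$ of
dimension $2\ell+1$ and a section $\hat a$ of $\bar\cN$ that maps to $a$. The
map of diagrams is defined modulo $\ell^2$, so $(\beta\hat a)^\ell$ maps to
$b^\ell$. It is therefore a nonzero element of
$$
 H^\ell(\Sigma^\circ;\Lambda^\ell\bar\cN)=E^2_{\ell,\ell}=\CH_\ell(X_\Sigma)/\ell.
$$
By Lemma~\ref{power} it vanishes in $E^\infty$. As $\Sigma$ is complete, $E^2$
is dual to $\cH(\Sigma;\F)$. Both assertions follow.
\end{proof}

For the integral cycle map we need an algebraic lemma. Let $r=2\ell+1$, let
$v_1,\dots,v_r$ be a basis of $V$, and let $G$ be the additive group of
symmetric integer $r\times r$ matrices. The entries $x_{ij}=x_{ji}$ form a basis
of $H^1(G;\Z)$. We regard $H^*(G;\Lambda V)$ as the exterior algebra on all
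$x_{ij}$ and $v_j$. Put
$$
 \tau_i=\sum_jx_{ij}v_j,\qquad z_k=\sum_i\tau_i^{[k]}v_i,
$$
where $\tau_i^{[k]}=\tau_i^k/k!$ is the $k$th elementary symmetric function of
the elements $x_{ij}v_j$. Symmetry of the matrix gives $z_1=0$.

\begin{lemma}\label{alg}
Modulo $\ell$, the element $z_\ell$ does not belong to the ideal
$(\tau_1,\dots,\tau_r)$.
\end{lemma}
\begin{proof}
Work over $\F$ and set $x_{rr}=0$. The indices $a,b,c,j$ run from $1$ to
$2\ell$. Put $y_j=x_{rj}v_j$ and $w_{ac}=x_{ac}v_av_c=-w_{ca}$. The $y_j$
generate the algebra $P=\F[y_1,\dots,y_{2\ell}]/(y_j^2)$. We have
$\tau_r=e:=\sum y_j$ and $\tau_cv_c=\sum_aw_{ac}-y_cv_r$. We need two facts
about~$e$.

First, $e^{[\ell]}\notin(e)$. Indeed, take the sum of the coefficients of the
monomials of degree $\ell$ not involving $y_{2\ell}$. This functional vanishes
on multiples of $e$, and on $e^{[\ell]}$ it equals
$\binom{2\ell-1}{\ell}\equiv1$.

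Second, in $2\ell-3$ variables, multiplication by $e$ is injective in degree
$\ell-2$. This is a case of Wilson's theorem~\cite{Wi}, and here is a direct
proof. In $m$ variables let $\partial$ send a square-free monomial to the sum of
its divisors of degree one less. In degree $t$ we have
$\partial e-e\partial=m-2t$. By induction, the eigenvalues of $\partial e$ in
degree $t$ are among the numbers $(t-i+1)(m-t-i)$, $0\le i\le t$. For
$m=2\ell-3$ and $t=\ell-2$ these are the units $(\ell-1-i)^2$.

Now give $x_{ij}$ the weight $\epsilon_i+\epsilon_j$ and $v_i$ the weight
$-\epsilon_i$ in $\Z^r$. Then $\tau_i$ has weight $\epsilon_i$. Suppose that
$z_\ell$ lies in the ideal, and take the part of weight $(\ell-1)\epsilon_r$ and
of degree $\ell$ in the $x_{ij}$. A monomial whose weight is a multiple of
$\epsilon_r$ is a product of some $y_j$, some $w_{ac}$ and possibly $v_r$.
Counting degrees, we obtain
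$$
 e^{[\ell]}v_r=e\Bigl(\alpha v_r+\sum_{a<c}\alpha_{ac}w_{ac}\Bigr)
 +\sum_c\tau_cv_c\,\beta_c ,
$$
where $\alpha,\beta_c\in P$ have degree $\ell-1$ and $\alpha_{ac}\in P$ has
degree $\ell-2$. Put $\alpha_{ca}=-\alpha_{ac}$. Comparing coefficients gives
$$
 e^{[\ell]}=e\alpha-\sum_cy_c\beta_c\ \text{ in }P,\qquad
 e\alpha_{ac}+\beta_c-\beta_a=0\ \text{ in }P/(y_a,y_c).
$$
By the second fact, $\alpha_{ab}+\alpha_{bc}+\alpha_{ca}=0$ in
$P/(y_a,y_b,y_c)$. So the coefficients of each monomial in the $\alpha_{ac}$
form a $1$-cocycle on the simplex spanned by the indices absent from that
monomial. Hence there are $\alpha_c\in P$ with $\alpha_{ac}=\alpha_c-\alpha_a$
in $P/(y_a,y_c)$. The elements $\beta_c+e\alpha_c\in P/(y_c)$ then agree in
pairs, so they come from a single $\beta'\in P$. Thus
$\sum y_c\beta_c=e\beta'-e\sum y_c\alpha_c$. This gives $e^{[\ell]}\in(e)$,
contrary to the first fact.
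\end{proof}

\begin{theorem}\label{ex2}
For every prime $\ell$ there is a quasi-projective toric variety $X$ of
dimension $2\ell+2$ such that the cycle map
$\CH_{\ell+1}(X)\to H^{\BM}_{2\ell+2}(X;\Z)$ is not injective after
localization at~$\ell$.
\end{theorem}
\begin{proof}
\emph{A local system.} Let $L=V\oplus\Z\bp_1\oplus\dots\oplus\Z\bp_r$, where $G$
acts trivially on $V$ and $\gamma\bp_i=\bp_i-\tau_i(\gamma)$. The group $G$ has
a basis of matrices of rank one. For such a matrix $\gamma$, the operator
$\gamma-1$ has rank one on $L$, so it acts on $\Lambda L$ as a derivation. The
Koszul complex computing $H^*(G;\Lambda\bar L)$ is therefore the exterior
algebra on the $x_{ij}$, $v_j$ and $\bp_i$, with $d\bp_i=-\tau_i$. By
Lemma~\ref{alg}, the class $z_\ell$ is nonzero in
$H^\ell(G;\Lambda^{\ell+1}\bar L)$.

\emph{A cell complex.} Say that the vector $\bp_i-x$, where $x\in V$, has
\emph{colour} $i$. Call a set of such vectors independent if it is linearly
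independent modulo $\ell$. Let $\cU$ have one cell for each independent set
$\sigma$ containing all $r$ colours. This cell is the product of the $r$
simplices on the colour classes of $\sigma$. The group $G$ permutes the cells
freely.

Let $W_\sigma$ be the saturated lattice spanned by the differences within the
colour classes. Its rank is the dimension of the cell. Put
$p_i(\sigma)=x+W_\sigma\otimes\Q$ for any $\bp_i-x\in\sigma$. Sending $\bp_i$ to
$x$ gives an exact sequence $0\to\cK\to\bar L\to\bar\cV\to0$, in which
$\cK(\sigma)$ has the basis~$\sigma$.

For an independent set $\eta$, let $\cB_\eta$ equal $\F$ on the cells containing
$\eta$ and zero elsewhere. We claim that $H^i(\cU;\cB_\eta)=0$ for $i<r$, except
that $H^0=\F$ when $\eta$ is empty.

Let $I$ be a set of colours containing those of $\eta$. Let $C_I$ be the cochain
complex of functions on the independent sets $\sigma\supset\eta$ with colours
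in $I$, graded by $|\sigma|$. The independence complex of a matroid has reduced
homology only in the top degree~\cite{Bj}; this extends to infinite ground sets
by direct limits. So $C_I$ has cohomology only in degree $r+|I|$ if
$I\ne\varnothing$, while $C_\varnothing=\F$. By inclusion and exclusion, the
cellular cochains of $\cB_\eta$ have a resolution
$$
 \bigoplus_{|I|=r}C_I\to\bigoplus_{|I|=r-1}C_I\to\cdots .
$$
The cell $\sigma$ has dimension $|\sigma|-r$. Hence a nonempty $I$ contributes
only in degree $(r+|I|)+(r-|I|)-r=r$, and the empty set contributes in degree
zero. This proves the claim.

For $j\ge1$ the diagram $D^j\cK$ is a locally finite sum of diagrams $\cB_\eta$
with $\eta\ne\varnothing$. The Cartan--Leray spectral sequence now shows that
$D^j\cK\otimes\Lambda\bar L$ has no cohomology on $\cU/G$ below degree
$r=2\ell+1$. It also identifies $H^\ell(\cU/G;\Lambda\bar L)$ with
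$H^\ell(G;\Lambda\bar L)$. By Lemma~\ref{inj}, the class $z_\ell$ is nonzero in
$H^\ell(\cU/G;\Lambda^{\ell+1}\bar\cV)$.

\emph{The variety.} Triangulate $\cU/G$ by subdividing it twice
barycentrically. The class $z_\ell$ pairs nontrivially with some finite cycle.
So it remains nonzero on a finite subcomplex $Y$ of dimension $\ell$. This is a
labelled complex, and it embeds in $\R^{2\ell+1}$. Let $X$ be the toric variety
of the fan $\Sigma_Y$ from Proposition~\ref{real}. It is open in a projective
toric variety of dimension $2\ell+2$. The class $z_\ell$ defines an element
$$
 z\in H^\ell(\Sigma_Y^\circ;\Lambda^{\ell+1}\cN)=\CH_{\ell+1}(X),
$$
which is nonzero modulo $\ell$ by part 1) of that proposition.

\emph{The cycle class.} Take $\k=\Z_{(\ell)}$. Let $\cA_0$ be the algebra $\cA$
formed with the constant diagram $N$ in place of $\cN$, and let
$\varphi\colon\cA_0\to\cA$ be the projection. We have
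$H(\cA_0)=H^*(Y;\k\otimes\Lambda N)$, and we regard the $z_k$ as elements of
this algebra. It suffices to show that $\varphi(z_\ell)=0$.

Choose a vertex in each cell, and use the functions $u_i$ of
Proposition~\ref{real}~2). Their differences define a $1$-cocycle on the poset
$\Sigma_Y^\circ$, that is, a simplicial map $f_i$ from its nerve to $BN$. The
class of this cocycle is $m\tau_i$. The induced chain map is a cocycle in
$\cA_0$. Its class is $\sum_{k\ge0}\pm m^k\tau_i^{[k]}$, with signs depending
only on $k$, because $m\tau_i$ acts on the $k$th homology of $BG$ by its $k$th
exterior power.

Along a chain of cells ending at $F$, all differences of $u_i$ lie in $N_F$. So
$f_i$ sends this chain to a degenerate simplex of $B\cN(F)$, unless the chain
has one member. Hence $\varphi$ takes our cocycle to $1$. Multiply by $v_i$ and
sum over $i$. Since $z_1=0$ and $\dim Y=\ell$, we get
$$
 \sum_{k=2}^{\ell}\pm m^k\varphi(z_k)=0 .
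$$
The same holds with $m$ replaced by $tm$ for $t=1,\dots,\ell-1$. The
determinant of this Vandermonde system is a unit in $\Z_{(\ell)}$. Therefore
$\varphi(z_\ell)=0$, and the cycle class of $z$ vanishes locally at~$\ell$.
\end{proof}

\begin{corollary}
Let $\ell$ be a prime.

1) The additive formulas of Theorem~\ref{main} hold over $\Z_{(\ell)}$, or over
$\F$, for all toric varieties of dimension $n$ if and only if $n\le2\ell$. Over
$\Z$ they hold if and only if $n\le4$.

2) The cycle map is injective over $\Z_{(\ell)}$ for all toric varieties of
dimension $n$ if and only if $n\le2\ell+1$. Over $\Z$ it is injective if and
only if $n\le5$.
\end{corollary}
\begin{proof}
The positive statements are Theorems~\ref{main} and~\ref{deg}. For the negative
ones, multiply the varieties of Theorems~\ref{ex1} and~\ref{ex2} by copies of
$\C P^1$. By the universal coefficient theorem, the inequality in
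Theorem~\ref{ex1} excludes even an abstract isomorphism of graded groups over
$\Z_{(\ell)}$ or $\Z$.
\end{proof}

\begin{example}\label{product}
The integral cycle map can also have a kernel for a projective variety. Let $X$
be as in Theorem~\ref{ex1}. There is a class $z\in\CH_\ell(X)$ which is not
divisible by $\ell$, although its homology class is. Let $S$ be the projective
toric surface with rays $\pm(1,0)$ and $\pm(1,\ell)$. The torsion subgroup of
$\CH_1(S)$ is $\Z/\ell$; let $D$ be a generator. The presentation by orbit
closures gives $\CH_*(X\times S)=\CH_*(X)\otimes\CH_*(S)$, so $z\times D\ne0$.
Its homology class vanishes, because $\ell D=0$. The variety $X\times S$ has
dimension $2\ell+3$.
\end{example}

\begin{example}\label{finite}
The formula fails for a finite quotient of the complement of a coordinate
subspace arrangement. Let $\Sigma$ be the fan of Theorem~\ref{ex1}, with ray
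generators $v_1,\dots,v_m\in N$. Let $K$ consist of the sets of rays contained
in a cone of $\Sigma$. Choose $w_j\in\Z^{m-n}$ such that the vectors
$(v_j,w_j)$ are linearly independent. Let $\Sigma'$ be the simplicial fan in
$N\oplus\Z^{m-n}$ with underlying complex $K$ and rays $(v_j,\ell^kw_j)$. Then
$X_{\Sigma'}=U(K)/H$ for a finite subgroup $H\subset T^m$.

Send each cone of $\Sigma$ to the cone of $\Sigma'$ with the same set of rays.
This map of posets has a left adjoint, so it preserves homotopy colimits. Hence
$H_*(X_{\Sigma'};\F)$ is the limit of the spectral sequence~\eqref{ss} of the
restricted diagram $\cN'$ on $\Sigma$. Its term $E^2$ is dual to
$\cH(\Sigma';\F)$.

As $k\to\infty$, the span of the vectors $(v_j,\ell^kw_j)$ with $v_j\in\sigma$
converges $\ell$-adically to the direct sum of $N_\sigma\otimes\Q$ and a
subspace of $\Q^{m-n}$. So for large $k$ the diagram $\cN/\ell^2$ is a direct
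summand of $\cN'/\ell^2$. The section $\hat a$ therefore gives a section of
$\bar\cN'$ with $(\beta\hat a)^\ell\ne0$. By Lemma~\ref{power},
$$
 \dim H^*\bigl(U(K)/H;\F\bigr)<\dim\cH(\Sigma';\F).
$$
\end{example}

\end{document}
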